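\documentclass[letterpaper,twocolumn,floatfix]{revtex4}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Exact limits on the depolarization of optical precursors in passive media}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much any passive resonant medium can disturb the polarization
of an optical wavefront. Within a time $\tau$ of the front, the transmission is
at least $e^{-a\tau}$ and the polarization fidelity is at least
$\sech^2(a\tau/2)$. Here $a$ is the collective coupling rate, which for an
ordinary absorber is the optical depth integrated over frequency. Both bounds
are tight. They hold for every pulse shape and photon statistics, even if the
medium saturates, fluctuates or is actively controlled. We also find the
complete trade-off between loss and error, and show that the precursor of a
photonic qubit is guaranteed to preserve entanglement if and only if
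$a\tau<2\ln(1+\sqrt2)$.
\end{abstract}
\maketitle

A medium needs time to respond to light. The front of a pulse therefore crosses
it undisturbed, whatever happens to the peak, and is followed by the transient
that Sommerfeld and Brillouin identified as the precursor \cite{Brillouin}.
Near an atomic resonance the duration of this transient is set by the product
of optical depth and linewidth \cite{Crisp}. Fronts and precursors have been
observed with classical pulses \cite{Stenner,Jeong} and single photons
\cite{Zhang11}, and have been analyzed for chains of qubits \cite{Cardenas}.
The leading edge of quantum mutual information has been followed through fast-
and slow-light media \cite{Clark}. Zhou, Li and Guo \cite{Zhou} measured the
polarization of wavefronts in an optically pumped crystal and found a
visibility of 99.8\% for three programmed dispersion profiles. They suggested
that precursors resist decoherence better than the main field and could serve
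as carriers in quantum networks.

Such a use requires a guarantee for a detection window of finite length and for
a medium whose dynamics are unknown. Existing limits address other questions.
Sum rules and early-time bounds based on Herglotz functions
\cite{Nordebo,Miller} assume a linear and stationary response, as do recent
single-frequency limits on passive tuning \cite{Nadarloo}. The single-photon
fidelity of Ref.~\cite{Hong} is obtained for a scalar field. The
entanglement-breaking times of Ref.~\cite{Sakuldee} are lower bounds for
finite-dimensional Lindblad dynamics. In this Brief Report, we solve the
worst-case problem for a propagating wavefront exactly, without assuming
linearity or stationarity. To our knowledge, the fidelity law, the loss-error
region and the entanglement threshold given below are new. The work is entirely
analytical, and the proofs are in the Supplemental Information.

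The medium is a collection of emitters coupled to $m\ge2$ forward modes, with
$m=2$ for polarization. We use the rotating-wave and slowly varying envelope
approximations and work in retarded time. The nonresonant host is assumed to
delay all modes equally, and any fixed rotation that it causes is compensated.
Emitter $j$ has a rest state $|g_j\rangle$, which may have been selected by
earlier optical pumping, and any number of other levels. The outgoing field in
mode $\mu$ is \cite{Gardiner,Cascade}
\begin{equation}
E^{\rm out}_\mu=E_\mu+L_\mu,\qquad
L_\mu=\sum_j|g_j\rangle\langle v_{j\mu}|,
\label{io}
\end{equation}
where the vectors $|v_{j\mu}\rangle\perp|g_j\rangle$ contain the dipole
couplings and may depend on time. Emission on other transitions or into other
modes is not detected and counts as loss. We say that the medium has strength
$a$ if the eigenvalues of
\begin{equation}
A_{\mu\nu}=\sum_j\langle v_{j\mu}|v_{j\nu}\rangle
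\end{equation}
never exceed $a$. For an ordinary dilute absorber one can take
$a=\int d(\omega)\,d\omega/2\pi$, where $d(\omega)$ is the optical depth along
the more strongly absorbing axis.

Let $N$ count the emitters that are not in their rest states. We call the
medium passive if nothing except the signal field raises $N$. This excludes
gain and thermal excitation. It allows arbitrary line shapes, saturation,
dephasing, spectral diffusion, interactions between emitters, and control
fields acting among the excited and metastable levels.

The receiver counts photons in a gate $0<t<\tau$, and we write $x=a\tau$. The
input has a definite polarization but is otherwise an arbitrary quantum state.
Let $I<\infty$ be the mean number of photons sent during the gate. Let $B$ and
$D$ be the mean numbers that arrive during the gate with the original
polarization (bright port) and orthogonal to it (dark port). The fidelity of
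the detected light is $F=B/(B+D)$, and the visibility is $2F-1$.

We first consider a true front, so that the medium is at rest at $t=0$. Our
main result is that every passive medium of strength $a$ obeys
\begin{equation}
B\ge e^{-a\tau}I,\qquad D\le\sinh^2(a\tau/2)\,B,
\label{main}
\end{equation}
and consequently
\begin{equation}
F\ge\sech^2(a\tau/2).
\label{fid}
\end{equation}
None of these inequalities can be improved for any value of $a\tau$. For one
photon and one atom, the first is the familiar limit on absorbing a pulse of
finite duration, which is reached by a rising exponential
\cite{Gorshkov,Stobinska}. The second reflects the fact that an error needs two
steps, absorption and re-emission, which have to share the time $\tau$. The
worst medium absorbs until $at=\ln[(e^x+1)/2]$, flips the stored polarization,
and radiates for the rest of the gate. We idealize such flips as instantaneous;
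fast flips of finite duration come arbitrarily close. As an example, a
Lorentzian line with peak optical depth 30 and a full width of 6~MHz has
$a=0.283$~ns$^{-1}$. A 1-ns gate then has a transmission above 75\% and a
fidelity above 98\%, however the excited atoms are perturbed.

Loss and error cannot be chosen independently by the medium. Put $b=B/I$ and
$q=D/I$. The pairs that can occur are exactly those with $e^{-x}\le b\le1$ and
$0\le q\le q_{\max}(b)$. The upper boundary has three parts. If $b_*$ is the
positive root of $e^xb^2+b=2$, the outer parts are
\begin{equation}
q_{\max}=
\begin{cases}
(1-b)(1-e^{-x}/b), & b\le b_*,\\
1-b, & b\ge\sech^2(x/4).
\end{cases}
\label{region}
\end{equation}
They are joined by the arc
\begin{equation}
\begin{split}
b&=\frac{2\tanh(s/2)+1-e^{2s-x}}{\sinh s-1+e^{x-2s}},\\
q_{\max}&=\frac{\sinh s-2\tanh(s/2)}{\sinh s-1+e^{x-2s}},
\end{split}
\label{arc}
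\end{equation}
with $x/2\le s\le\ln(2/b_*-1)$. A measured transmission can thus strengthen the
guarantee. In particular, if all the light emerges within the gate, then
$F\ge\sech^2(a\tau/4)$, and the gate may be twice as long for the same
fidelity.

To find out whether the precursor carries quantum information, we send one
photon whose mode label is maximally entangled with a reference system.
Equations~(\ref{main})--(\ref{arc}) still hold and are still tight. Now $F$ is
the overlap with the initial entangled state, conditioned on arrival in the
gate and averaged over the arrival time. The conditional state is distillable
for every passive medium of strength $a$ and every pulse shape if and only if
\begin{equation}
a\tau<2\ln\big(\sqrt m+\sqrt{m-1}\big).
\label{eb}
\end{equation}
For polarization qubits the limit is $a\tau<1.76$, or 6.2~ns in the example
above. At and beyond this limit there are a medium and a pulse for which the
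conditional state is separable.

We further show that an ideal discontinuity is not needed. Suppose that the
medium holds at most $n_0$ excitations on average when the gate opens. If it
was at rest before any light arrived, $n_0$ can be taken as the mean number of
photons sent before the gate, whether from a smooth leading tail, modulator
leakage or earlier pulses. Then
\begin{align}
\sqrt I&\le e^{x/2}\sqrt B+\sqrt{(e^x-1)\,n_0},\label{softI}\\
\sqrt D&\le\sinh(x/2)\sqrt B+\tfrac12e^{x/2}\sqrt{n_0}.\label{softD}
\end{align}
The wavefront is protected because it meets a nearly empty medium. The main
field has no such protection. For example, let a step pulse polarized along
$H+V$ meet one lossless resonance coupled only to $H$. The bright and dark
amplitudes are then $e^{-at/2}$ and $1-e^{-at/2}$, so the fidelity in a late
gate tends to zero. At the front the same example gives $D/B\simeq x^2/12$.
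The quadratic growth allowed by Eq.~(\ref{main}) therefore also occurs for
square pulses.

The crystal of Ref.~\cite{Zhou} has a broad absorption line, with $a$ of order
25~ns$^{-1}$, so Eq.~(\ref{eb}) covers only about the first 70~ps. However, its
two interferometer arms share almost all of this absorption. The shared part
drops out when the arms are linear and stationary, as expected for weak probes.
Let $d_H$ and $d_V$ be their optical depths. Let $\delta_+$ and $\delta_-$ be
the areas of the positive and negative parts of $d_H-d_V$, in the measure
$d\omega/2\pi$, and put $\xi_\pm=\delta_\pm\tau/\pi$. For any $H+V$ pulse that
starts at $t=0$,
\begin{equation}
\sqrt{\frac DB}\le\frac{\xi_++\xi_-}{1-\xi_+\xi_-}
\qquad(\xi_+\xi_-<1).
\label{static}
\end{equation}
If the arms differ by one hole or anti-hole of area $\delta$, this becomes
$D/B\le(\delta\tau/\pi)^2$, and the constant $1/\pi$ is optimal. A Lorentzian
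feature of depth 4 and width 6~MHz gives $D/B\le9\times10^{-4}$ in a 2.5-ns
gate. The visibility then exceeds 99.8\% for any common background and any rise
time. These parameters are of the size reported in Ref.~\cite{Zhou}, but the
estimate is not a fit to that experiment, whose residual dark counts were
attributed mainly to vibrations.

We have shown that a single rate fixes the worst-case loss, depolarization and
entanglement survival of an optical wavefront. Precursors are thus robust
against every passive decoherence mechanism within the model, for a time of
order $1/a$, and no guarantee based on $a$ alone lasts longer. The rate $a$
must include every resonance whose action is unknown. The results are therefore
most useful for atomic gases, doped crystals and resonators, and do not give
protection against the drifting nonresonant birefringence of a fiber.

\section*{Supplemental Information}

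\subsection*{Photon balance in a passive medium.}

We first prove the operator inequality
\begin{equation}
\sum_\mu L_\mu^\dagger L_\mu\le aN.
\label{LN}
\end{equation}
Let $\mathcal K=\bigoplus_j g_j^\perp$ and
$v_\mu=\bigoplus_jv_{j\mu}\in\mathcal K$. The state space of the emitters is
the subspace of the bosonic Fock space over $\mathcal K$ with at most one boson
per emitter. The annihilation operator of $v_\mu$ leaves this subspace
invariant and acts on it as $L_\mu$. Hence $\sum_\mu\|L_\mu\psi\|^2$ is the
expectation in $\psi$ of the second quantization of
$\sum_\mu|v_\mu\rangle\langle v_\mu|$. This one-particle operator has the same
nonzero eigenvalues as $A$, which proves Eq.~(\ref{LN}).

To relate $A$ to absorption, consider independent transitions with couplings
$\gamma_j=\|v_{j\mu}\|^2$ along a principal axis and coherence decay rates
$\Gamma_j\gg\gamma_j$. A weak probe sees
$d(\omega)=\sum_j2\gamma_j\Gamma_j/[\Gamma_j^2+(\omega-\omega_j)^2]$, so
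$\int d(\omega)\,d\omega/2\pi=A_{\mu\mu}$.

Forward propagation makes the emitters a cascaded system \cite{Cascade}. This
adds a Hamiltonian that moves excitations between emitters and commutes with
$N$. Since $[N,L_\mu]=-L_\mu$, the quantum Langevin equation \cite{Gardiner}
and passivity give
\begin{align}
\frac{d\langle N\rangle}{dt}
&\le-\sum_\mu\langle L_\mu^\dagger E_\mu+E_\mu^\dagger L_\mu
+L_\mu^\dagger L_\mu\rangle\nonumber\\
&=\sum_\mu\langle E_\mu^\dagger E_\mu
-E_\mu^{{\rm out}\dagger}E_\mu^{\rm out}\rangle.
\label{balance}
\end{align}

Let $|\Psi\rangle$ purify the initial state of the light, the medium, the
reference and all sources of noise. In the Heisenberg picture, define
\[
u=\sum_\mu|\mu\rangle\otimes E_\mu|\Psi\rangle,\qquad
w=\sum_\mu|\mu\rangle\otimes E^{\rm out}_\mu|\Psi\rangle .
\]
Let $\Pi$ project the label $\mu$ onto the input polarization. For the
entangled input, let it project the label and the reference onto their initial
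state $|\Phi\rangle$. In both cases $\Pi u=u$, which is all that the bounds
require. Put
\[
\beta=\Pi w,\qquad\zeta=(1-\Pi)w,\qquad\chi=\beta-u.
\]
The running counts $I(t)$, $B(t)$ and $D(t)$ are the integrals from 0 to $t$ of
$\|u\|^2$, $\|\beta\|^2$ and $\|\zeta\|^2$.

Define $S=n_0+I-B-D$. By Eq.~(\ref{balance}), $S\ge\langle N\rangle\ge0$. The
vectors $\chi$ and $\zeta$ are orthogonal, and their sum $w-u$ has squared norm
$\sum_\mu\langle L_\mu^\dagger L_\mu\rangle$. Therefore
\begin{gather}
\|\chi\|^2+\|\zeta\|^2\le aS,\label{c1}\\
\dot S=\|\chi\|^2-2\,{\rm Re}\langle\beta,\chi\rangle-\|\zeta\|^2.\label{c2}
\end{gather}
No other property of the medium enters the proof of the bounds.

\subsection*{Proof of the bounds on loss and error.}

We use a storage function in the sense of Willems \cite{Willems}. Related
methods have been developed for quantum networks \cite{James}, and conservation
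laws have been used to bound quantum control problems \cite{Zhang21}. Here the
optimal storage function can be written in closed form.

We measure time in units of $1/a$, so that the gate is $0<t<x$. For $s>0$, set
\[
p=\frac2{e^s-1},\qquad h=\ln\frac{e^s+1}2,
\]
\[
\alpha=p(p+2)=p^2e^s=\frac1{\sinh^2(s/2)}.
\]
Note that $0<h<s$. Define
\begin{equation}
\Lambda(t)=
\begin{cases}
(e^t-1)^{-1}, & 0<t\le h,\\
p^2(e^s-e^t), & h\le t\le h+s,\\
(e^{t-2s}-1)^{-1}, & h+s\le t<2s.
\end{cases}
\end{equation}
This function is continuous and decreasing, with $\Lambda(h)=p$,
$\Lambda(s)=0$ and $\Lambda(h+s)=-p-2$. On the outer intervals
$-\dot\Lambda=\Lambda^2+\Lambda$, and on the middle one
$-\dot\Lambda=\alpha-\Lambda$. The first expression minus the second equals
$(\Lambda-p)(\Lambda+p+2)$. Hence
\begin{equation}
-\dot\Lambda=\max\{\Lambda^2+\Lambda,\ \alpha-\Lambda\}>0.
\label{riccati}
\end{equation}

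Take $y>0$ with $x+y<2s$. Let $\lambda(t)=\Lambda(t+y)$ and
$W=\alpha D+\lambda S-B$. Using Eq.~(\ref{c2}) and completing a square, we find
\begin{equation}
\begin{split}
\dot W={}&\dot\lambda S+(\lambda^2+\lambda)\|\chi\|^2\\
&+(\alpha-\lambda)\|\zeta\|^2-\|\beta+\lambda\chi\|^2 .
\end{split}
\label{Wdot}
\end{equation}
Equations~(\ref{c1}) and (\ref{riccati}) give $\dot W\le0$. At the end of the
gate, therefore,
\begin{equation}
\alpha D+\Lambda(x+y)S\le B+\Lambda(y)\,n_0 .
\label{master}
\end{equation}

Write $e^y=1+\epsilon$. To bound the loss, choose $s$ so that $h=x+y$. Then
$\Lambda(y)=1/\epsilon$ and $\Lambda(x+y)=p<\alpha$, with
$1/p=e^x(1+\epsilon)-1$. Equation~(\ref{master}) gives
$p(n_0+I-B)\le B+n_0/\epsilon$, that is,
\[
I\le(1+\epsilon)e^xB+(1+1/\epsilon)(e^x-1)\,n_0 .
\]
The infimum over $\epsilon>0$ yields Eq.~(\ref{softI}).

To bound the error, choose $s=x+y$, so that $\Lambda(x+y)=0$. We have
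$\Lambda(y)\le1/\epsilon$. This is an equality for $y\le h$, and for $h<y<s$ it
follows from $(e^s-e^y)(e^y-1)\le(e^s-1)^2/4$. Thus
\[
D\le\frac{[\sinh(x/2)+\epsilon e^{x/2}/2]^2}{1+\epsilon}
\Big(B+\frac{n_0}\epsilon\Big),
\]
where the fraction is $\sinh^2(s/2)$. Taking $\epsilon=\sqrt{n_0/B}$, or the
corresponding limit if $n_0$ or $B$ vanishes, gives Eq.~(\ref{softD}).
Equation~(\ref{main}) is the case $n_0=0$.

For $n_0=0$ we may also let $y\to0$ in Eq.~(\ref{master}). Dividing by $I$, we
obtain for every $s>x/2$
\begin{equation}
[\alpha-\Lambda(x)]\,q\le b-\Lambda(x)(1-b).
\label{line}
\end{equation}

\subsection*{Media that reach the bounds.}

Take one emitter with $m$ degenerate excited states, each radiating only into
its own mode at rate $a=1$. For a single photon with amplitude $f$ in a given
polarization, the matching excited-state amplitude obeys $\dot c=-c/2-f$, and
the output amplitude is $f+c$. The equations are linear, so we need not
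normalize $f$.

We apply a unitary $U$ to the excited states at $t=h$ and its inverse at
$t=h+s$. The unitary turns the input polarization into an orthogonal one. For
the entangled input, any traceless $U$ has the same effect, because
$\langle\Phi|U\otimes1|\Phi\rangle=0$. Absorbing a rising exponential and then
applying a fast pulse is the storage method of Ref.~\cite{Gorshkov}. We use the
following solution, in which $r=t-2s$ and $c_h=-2\sinh(h/2)$:
\[
\begin{array}{c|ccc}
t & f & c & \text{output}\\ \hline
(0,h) & e^{t/2} & -2\sinh(t/2) & e^{-t/2}\\
(h,h+s) & 0 & c_he^{(h-t)/2} & c\\
(h+s,2s) & -e^{r/2} & 2\sinh(r/2) & -e^{-r/2}
\end{array}
\]
The output is dark in the second stage and bright in the other two. The
amplitude $c$ is continuous at $t=h+s$ because $2e^h=e^s+1$. The input is cut
off at the end of the gate.

Here $S=c^2$, so Eq.~(\ref{c1}) is an equality. In the first and third stages
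$\zeta=0$ and $\beta=-\Lambda\chi$, and in the second $\beta=\chi=0$.
Equation~(\ref{Wdot}) with $y=0$ thus gives $\dot W=0$. Since $W\to0$ as
$t\to0$, this medium attains equality in Eq.~(\ref{line}) for every $x<2s$.

For $h\le x\le h+s$, integration gives
\begin{equation}
b=e^{-h},\qquad q=(1-e^{-h})(1-e^{h-x}).
\label{two}
\end{equation}
The choice $h=x$ gives $b=e^{-x}$, and the choice $s=x$ gives
$q/b=\sinh^2(x/2)$. Both parts of Eq.~(\ref{main}) are therefore tight.
Eliminating $h$ gives the first line of Eq.~(\ref{region}), and the end point
$x=h+s$ corresponds to $b=b_*$. For $h+s\le x\le2s$, integration gives
\begin{align*}
I&=\sinh s-1+e^{x-2s},\\
B&=2\tanh(s/2)+1-e^{2s-x},\\
D&=\sinh s-2\tanh(s/2),
\end{align*}
which is Eq.~(\ref{arc}). For $2s\le x$, we send no light after $t=2s$, when the
emitter is empty. Then $b=\sech^2(s/2)$ and $q=1-b$. Together with the empty
medium, these cases give the second line of Eq.~(\ref{region}). That line
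cannot be exceeded because $S\ge0$.

Now fix $x$ and let $s$ decrease from $\ln(2e^x-1)$ to $x/2$. The value of $b$
moves continuously from $e^{-x}$ to $\sech^2(x/4)$, and so takes every value
between them. For $s>x/2$ in this range we have $h\le x<2s$, and hence
$\alpha-\Lambda(x)\ge\alpha-p>0$. By Eq.~(\ref{line}), no medium has a larger
$q$ at the same $b$. These maximal points have $S>0$, so they all lie at
$b<\sech^2(x/4)$. This establishes the three parts of the boundary.

To fill the region below the boundary, we reduce the radiative rate during the
second stage to $\theta\in[0,1]$ and add undetected decay at rate $1-\theta$.
This multiplies $q$ by $\theta$ and leaves $b$ unchanged.

\subsection*{Threshold for the survival of entanglement.}

We use two results of Ref.~\cite{Horodecki} on states of two $m$-level systems.
Any state whose overlap with a maximally entangled state exceeds $1/m$ is
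distillable. The isotropic state
\[
\rho_F=F|\Phi\rangle\langle\Phi|
+\frac{1-F}{m^2-1}\big(1-|\Phi\rangle\langle\Phi|\big)
\]
is separable for $F\le1/m$.

With one photon incident on a passive medium at rest, at most one photon
emerges. The conditional state of its mode label and the reference is then the
normalized partial trace of $\int_0^x|w\rangle\langle w|\,dt$ over all other
degrees of freedom. Its overlap with $|\Phi\rangle$ is
$B/(B+D)\ge\sech^2(x/2)$, and this lower bound exceeds $1/m$ precisely when
Eq.~(\ref{eb}) holds.

For the converse, take the medium above with $s=x$, and draw $U$ uniformly from
the $m^2-1$ generalized Pauli operators other than the identity. The vectors
$(U\otimes1)|\Phi\rangle$ form an orthonormal basis of the complement of
$|\Phi\rangle$. The conditional state is therefore $\rho_F$ with
$F=\sech^2(x/2)$, which is separable whenever Eq.~(\ref{eb}) fails. A receiver
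who records arrival times can still recover entanglement by shortening the
gate.

\subsection*{Two stationary arms with a common background.}

We return to physical units. An absorber with integrable optical depth
$d\ge0$ and the associated Kramers-Kronig phase has the Laplace-domain
transmission $e^{-\phi(z)}$, where
\[
\phi(z)=\int\frac{d\omega}{2\pi}\,\frac{d(\omega)}{z+i\omega},
\qquad{\rm Re}\,z>0 .
\]
Write $T_H=T_0e^{-\phi_+}$ and $T_V=T_0e^{-\phi_-}$. Here $T_0$ belongs to
$\min(d_H,d_V)$, and $\phi_\pm$ belong to the positive and negative parts of
$d_H-d_V$. The bright and dark amplitudes are $\beta=(T_V+T_H)f/2$ and
$\zeta=(T_V-T_H)f/2$. With $K_\pm=\tanh(\phi_\pm/2)$ we have
$e^{-\phi_\pm}=(1-K_\pm)/(1+K_\pm)$, so
\begin{equation}
(1-K_+K_-)\,\zeta=(K_+-K_-)\,\beta .
\label{K}
\end{equation}
Both $T_0$ and $f$ have dropped out.

Each $K_\pm$ is analytic with nonnegative real part for ${\rm Re}\,z>0$, and
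$zK_\pm(z)\to\delta_\pm/2$ as $z\to+\infty$. By the Herglotz-Nevanlinna
representation \cite{Akhiezer}, such a function equals
$\int d\sigma_\pm(\omega)/(z+i\omega)$ for a positive measure $\sigma_\pm$ of
mass $\delta_\pm/2$. It thus acts as a causal convolution whose kernel is
bounded in modulus by $\delta_\pm/2$. This step parallels the early-time bounds
of Ref.~\cite{Nordebo}.

The operator $(Jg)(t)=\int_0^tg(t')\,dt'$ has norm $2\tau/\pi$ on $L^2(0,\tau)$
\cite{Halmos}. Since $|K_\pm g|\le(\delta_\pm/2)J|g|$ pointwise, we have
$\|K_\pm\|\le\xi_\pm$ on this space. By causality, Eq.~(\ref{K}) can be
restricted to the gate, where it gives
\[
\sqrt D\le\xi_+\xi_-\sqrt D+(\xi_++\xi_-)\sqrt B .
\]
This is Eq.~(\ref{static}).

Finally, let $\delta_-=0$, and let the remaining feature narrow to a line at
$\omega=0$ with fixed area $\delta$. On the gate, $\phi_+$ tends in norm to
$\delta J$. For small $\delta\tau$, $\|K_+\|$ then tends to
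$\|\tanh(\delta J/2)\|=\delta\tau/\pi+O(\delta^3\tau^3)$. The map from $f$ to
$\beta$ is the identity plus a Volterra operator and is invertible, so any
$\beta$ can be produced. The constant $1/\pi$ therefore cannot be lowered.

\end{document}
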